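\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.65cm,right=2.65cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Gap solitons via cohomological local splitting]{Gap solitons for sign-changing nonlinearities \\ and for the $p$-Laplacian \\ via cohomological local splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

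\begin{document}

\begin{abstract}
We prove that periodic Schr\"odinger equations with sign-changing nonlinearities have localized solutions for almost every frequency in the spectral gaps, with no smallness assumption. A cohomological local splitting on large tori takes the place of the spectral decomposition. The proof therefore covers the $p$-Laplacian, to which we also extend the existence theorem of Kryszewski and Szulkin, at every frequency in the gaps.
\end{abstract}

\maketitle

\section{Introduction}

Stationary Schr\"odinger equations
\begin{equation} \label{nls}
- \Delta u + V(x)\, u = \lambda\, u + f(x,u), \qquad u \in H^1(\R^N),
\end{equation}
with $V$ and $f$ periodic in $x$, describe localized waves in photonic crystals and optical lattices. A nontrivial solution whose frequency $\lambda$ lies in a gap of the spectrum of $- \Delta + V$ is called a {\em gap soliton}. In a bounded gap the problem is strongly indefinite. Solutions for superlinear $f$ were found by Alama and Li \cite{AL}, by Troestler and Willem \cite{TW} and, under the Ambrosetti-Rabinowitz condition and without convexity, by Kryszewski and Szulkin \cite{KS}. See also \cite{PP,Pa,SW}.

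This theory rests on two hypotheses. The first is that $F(x,t) = \int_0^t f(x,s)\, ds$ has one sign. It excludes a medium made of focusing and defocusing materials, for which
\begin{equation} \label{mixed}
f(x,t) = a(x)\, |t|^{q-2}\, t, \qquad \text{$a$ periodic and sign-changing},
\end{equation}
a case left open in Pankov's study of photonic crystals \cite{Pa}. It also excludes competing powers such as $t^3 - t^5$. The results we know for sign-changing $F$ in a bounded gap are perturbative. The closest ones are those of Chen and Wang \cite{CW} and of Bernini and Bieganowski \cite{BB}, where the defocusing part has to be small in relation to the gap (see also \cite{LY}).

The second hypothesis is that the operator is linear, so that the space splits into spectral subspaces. For the $p$-Laplacian, indefinite problems have been solved on bounded domains \cite{DL,DLP}, and on $\R^N$ in the presence of a compact embedding \cite{LZ}. There only finitely many variational eigenvalues lie below $\lambda$. We know of no corresponding result in the periodic, strongly indefinite case.

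Here we remove both hypotheses. We consider the problem
\begin{equation} \label{P} \tag{$P$}
- \Delta_p\, u + V(x)\, |u|^{p-2}\, u = \lambda\, |u|^{p-2}\, u + f(x,u), \qquad u \in W^{1,p}(\R^N),
\end{equation}
where $N \ge 1$, $1 < p < \infty$, $V \in L^\infty(\R^N)$, $f$ is a Carath\'eodory function, and $V$ and $f$ are $\Z^N$-periodic in $x$. We assume that, uniformly in $x$,
\begin{equation} \label{growth}
|f(x,t)| \le C \left(1 + |t|^{r-1}\right), \qquad f(x,t) = o\big(|t|^{p-1}\big) \text{ as } t \to 0,
\end{equation}
for some $r \in (p,p^\ast)$, where $p^\ast = Np/(N - p)$ if $p < N$ and $p^\ast = \infty$ otherwise. Write $A_\lambda u = - \Delta_p\, u + (V - \lambda)\, |u|^{p-2}\, u$ and define the spectrum by Weyl's criterion:
\[
\gamma(\lambda) := \inf \big\{\norm[W^{-1,p'}(\R^N)]{A_\lambda u} : \norm[W^{1,p}(\R^N)]{u} = 1\big\}, \qquad \Sigma := \set{\lambda \in \R : \gamma(\lambda) = 0}
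\]
(see also \cite{BBF} on the essential spectrum of the $p$-Laplacian). The function $\gamma$ is Lipschitz continuous, so $\Sigma$ is closed. For $p = 2$ it is the usual spectrum of $- \Delta + V$. Finally, set
\[
\lambda_0 := \inf \set{\int_{\R^N} \big(|\nabla u|^p + V\, |u|^p\big)\, dx : u \in W^{1,p}(\R^N),\ \int_{\R^N} |u|^p\, dx = 1}.
\]
For every $p$ and $N$ there are potentials with gaps above $\lambda_0$, see Example \ref{gaps}. Our first theorem makes no global assumption on the sign of $F$.

\begin{theorem} \label{main}
Let $f$ satisfy \eqref{growth}. Then problem \eqref{P} has a nontrivial weak solution
\begin{enumerate}
\item for almost every $\lambda \in \R \setminus \Sigma$, if there are $\theta > p$, $q \in (p,p^\ast)$, $\kappa > 0$ and $x_0 \in \R^N$ such that
\begin{gather}
t f(x,t) - \theta F(x,t) \ge - C\, |t|^p \quad \text{for a.a. } x \text{ and all } t, \label{weakAR}\\
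F(x,t)/|t|^q \to \kappa \quad \text{as } x \to x_0 \text{ and } |t| \to \infty; \label{focus}
\end{gather}
\item for almost every $\lambda \in (\lambda_0,\infty) \setminus \Sigma$, if
\begin{equation} \label{defocus}
t f(x,t)/|t|^p \to - \infty \quad \text{as } |t| \to \infty, \text{ uniformly in } x.
\end{equation}
\end{enumerate}
\end{theorem}

Case (1) contains \eqref{mixed} for every $q \in (p,p^\ast)$ and every bounded periodic $a$ that is continuous and positive at one point, however large its negative part. In case (2) the subcritical growth can be dropped (Remark \ref{trunc}), so for $p = 2$ it contains $t^3 - t^5$ in every dimension. To our knowledge both cases are new already for equation \eqref{nls}.

Under the hypotheses of case (1), ``almost every'' cannot be replaced by ``every'', see Example \ref{sharp}. We do not know whether exceptional frequencies occur for the particular nonlinearity \eqref{mixed}. They do not occur under the classical sign conditions.

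\begin{theorem} \label{second}
Let $f$ be continuous and satisfy \eqref{growth}, and let $\theta > p$. Then problem \eqref{P} has a nontrivial weak solution
\begin{enumerate}
\item for every $\lambda \in \R \setminus \Sigma$, if $0 < \theta F(x,t) \le t f(x,t)$ for $t \ne 0$;
\item for every $\lambda \in (\lambda_0,\infty) \setminus \Sigma$, if $t f(x,t) \le \theta F(x,t) < 0$ for $t \ne 0$.
\end{enumerate}
\end{theorem}

For $p = 2$, case (1) is the existence theorem of \cite{KS}, and both signs are treated in \cite{Pa}.

The starting point is the argument that Perera and Squassina \cite{PS} use for double-phase problems on bounded domains, which builds on \cite{LW,Pe,PAO,DLP}. Two symmetric cones with matching cohomological indices produce a nontrivial class at zero, whatever the sign of $F$. This class cannot survive globally, because the low sublevel sets are contractible. We run this argument on tori of increasing size, a device taken from \cite{PP,Pa}, and we bound Palais-Smale sequences by the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}.

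Contractibility alone gives no bound on the critical level, and the solutions could spread over the whole torus. The new step is Proposition \ref{cost}, a quantitative substitute for it: after an arbitrarily small increase of $\lambda$, a whole sublevel set can be pushed down at an energy cost that does not depend on the torus.

\section{Preliminaries and proofs}

\subsection{Variational setting}

From now on, $f$ satisfies the hypotheses of one of the four cases above. For an integer $L \ge 3$, let $\T_L = \R^N/L\Z^N$ and $X_L = W^{1,p}(\T_L)$. We write $\norm[s]{\cdot}$ for the norm of $L^s(\T_L)$ and set
\[
I(u) = \int_{\T_L} |\nabla u|^p\, dx, \qquad J(u) = \int_{\T_L} |u|^p\, dx, \qquad \norm{u}^p = I(u) + J(u).
\]
The space $W^{1,p}(\R^N)$ is normed in the same way, and $\norm[\ast]{\cdot}$ denotes dual norms. Balls $B_\rho$ centered at the origin with $\rho \le 1$ are regarded as subsets of $\T_L$. {\em Constants $c, C > 0$ never depend on $L$.} Summing the Sobolev inequality over the unit cubes $K$ of the lattice gives
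\begin{equation} \label{sob}
\norm[r]{u}^r \le C\, \max_K \norm[L^r(K)]{u}^{r-p}\, \norm{u}^p \le C \norm{u}^r.
\end{equation}
By \eqref{growth}, for every $\eta > 0$ there is $C_\eta$ such that
\begin{equation} \label{eta}
|f(x,t)| \le \eta\, |t|^{p-1} + C_\eta\, |t|^{r-1}.
\end{equation}
On $X_L$ we consider the $C^1$-functionals
\[
Q_\lambda(u) = I(u) + \int_{\T_L} (V - \lambda)\, |u|^p\, dx, \qquad \Phi_\lambda(u) = \frac{1}{p}\, Q_\lambda(u) - \int_{\T_L} F(x,u)\, dx.
\]
The sublevel sets $\Phi_\lambda^c = \set{u \in X_L : \Phi_\lambda(u) \le c}$ increase with both $c$ and $\lambda$. Gaps pass from $\R^N$ to the tori by the following lemma.

\begin{lemma} \label{torus}
We have $\norm[\ast]{A_\lambda u} \ge \frac{1}{2}\, \gamma(\lambda) \norm{u}^{p-1}$ for all $L$ and all $u \in X_L$.
\end{lemma}

\begin{proof}
View $u$ as a periodic function on $\R^N$. Let $K_n = [0,nL]^N$ and
\[
\zeta_n = \big(1 - \dist(\cdot,K_n)\big)_+, \qquad \xi_n = \min \set{1,\dist(\cdot,\R^N \setminus K_n)}.
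\]
Take $\varphi \in W^{1,p}(\R^N)$ of norm one. Then $\xi_n \varphi$ has norm at most $2$. Its periodization $\widetilde{\varphi} \in X_L$ is a sum of $n^N$ pieces, so $\norm{\widetilde{\varphi}} \le 2\, n^{N/p'}$ by the H\"older inequality, and $\langle A_\lambda(\zeta_n u),\xi_n \varphi\rangle = \langle A_\lambda u,\widetilde{\varphi}\rangle$. The pairing of $A_\lambda(\zeta_n u)$ with $(1 - \xi_n)\, \varphi$ is an integral over the points within distance $1$ of $\partial K_n$, so it is $O(n^{(N-1)/p'})$ uniformly in $\varphi$. Since $\zeta_n u$ has norm at least $n^{N/p} \norm{u}$, we get
\[
\gamma(\lambda)\, n^{N/p'} \norm{u}^{p-1} \le 2\, n^{N/p'} \norm[\ast]{A_\lambda u} + O\big(n^{(N-1)/p'}\big).
\]
Now let $n \to \infty$.
\end{proof}

We fix a compact interval $\Lambda = [\lambda',\lambda''] \subset \R \setminus \Sigma$, with $\lambda' > \lambda_0$ in case (2) of either theorem. It suffices to prove the theorems for $\lambda$ in the interior of $\Lambda$. By Lemma \ref{torus}, there is $d > 0$ such that
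\begin{equation} \label{gap}
\norm[\ast]{A_\lambda u} \ge c \norm{u}^{p-1} \qquad \forall u \in X_L,\ \lambda \in [\lambda' - d,\lambda'' + d].
\end{equation}
Note that in Theorem \ref{second} we have $|F(x,t)| \ge c\, |t|^\theta$ for $|t| \ge 1$. In particular, its case (2) implies \eqref{defocus}. Its case (1) clearly implies \eqref{weakAR}.

\subsection{Palais-Smale sequences}

\begin{definition}
We call $c \in \R$ a {\em limit level} for $\lambda$ if there are $L_n \to \infty$ and $u_n \in X_{L_n}$ such that
\[
\sup_n \norm{u_n} < \infty, \qquad \Phi_\lambda(u_n) \to c, \qquad \norm[\ast]{\Phi_\lambda'(u_n)} \to 0.
\]
\end{definition}

The next result is the usual concentration-compactness argument.

\begin{proposition}[Passage to the limit] \label{limit}
If $\lambda \in \Lambda$ has a nonzero limit level, then problem \eqref{P} has a nontrivial weak solution.
\end{proposition}

\begin{proof}
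Since the level is not zero, $\liminf \norm{u_n} > 0$. By \eqref{sob}--\eqref{gap},
\[
c \norm{u_n}^{p-1} \le \norm[\ast]{A_\lambda u_n} \le o(1) + \eta \norm{u_n}^{p-1} + C_\eta \norm[r]{u_n}^{r-1}.
\]
Taking $\eta$ small gives $\liminf \norm[r]{u_n} > 0$. By \eqref{sob}, after integer translations, the norms of $u_n$ in $L^r((0,1)^N)$ stay away from zero. A subsequence converges weakly in $W^{1,p}_{\rm loc}(\R^N)$ and strongly in $L^r_{\rm loc}(\R^N)$ to some $u \ne 0$, and $u \in W^{1,p}(\R^N)$ by lower semicontinuity. Let $0 \le \zeta \in C^\infty_0(\R^N)$. Testing $\Phi_\lambda'(u_n)$ with $\zeta\, (u_n - u)$ yields
\[
\int_{\R^N} \zeta \left(|\nabla u_n|^{p-2}\, \nabla u_n - |\nabla u|^{p-2}\, \nabla u\right) \cdot \nabla (u_n - u)\, dx \to 0.
\]
Hence $\nabla u_n \to \nabla u$ in $L^p_{\rm loc}(\R^N)$, and $u$ solves \eqref{P}.
\end{proof}

By a {\em deformation} of a set $Y \subset X_L$ we mean a continuous map $[0,1] \times Y \to X_L$, $(s,u) \mapsto h_s(u)$, with $h_0(u) = u$. We use the quantitative deformation lemma \cite[Lemma 2.3]{Wi} in the following form. Let $\Phi$ be a $C^1$-functional on a Banach space and let $S$ be a subset. Suppose that $\norm[\ast]{\Phi'(u)} \ge 8 \eta > 0$ whenever $\dist(u,S) \le 2$ and $|\Phi(u) - c| \le 2 \eta$. Then there is a deformation $h$ of the whole space along which $\Phi$ does not increase and such that $h_1(\Phi^{c + \eta} \cap S) \subset \Phi^{c - \eta}$.

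\begin{lemma} \label{deform}
Let $\lambda \in \Lambda$ and $K > 0$, and suppose that $c$ is not a limit level for $\lambda$. Then for all small $t > 0$ and all large $L$ there is a deformation $h$ of $X_L$ along which $\Phi_\lambda$ does not increase and such that
\[
h_1\big(\Phi_{\lambda - t}^{c + Kt}\big) \subset \Phi_\lambda^{c - t}.
\]
\end{lemma}

\begin{proof}
Let $S = \set{u \in X_L : J(u) \le p\, (K + 1)}$. We claim that the hypothesis of the quantitative deformation lemma holds for $\Phi_\lambda$ and all large $L$, with some $\eta$ independent of $L$. Otherwise there are $L_n \to \infty$ and $u_n \in X_{L_n}$ with $J(u_n)$ bounded, $\Phi_\lambda(u_n) \to c$ and $\norm[\ast]{\Phi_\lambda'(u_n)} \to 0$. If \eqref{weakAR} holds, then
\[
\theta\, \Phi_\lambda(u_n) - \langle \Phi_\lambda'(u_n),u_n\rangle \ge (\theta/p - 1)\, I(u_n) - C J(u_n).
\]
If \eqref{defocus} holds, then $F \le C\, |t|^p$ and hence $p\, \Phi_\lambda(u_n) \ge I(u_n) - C J(u_n)$. In both cases $\norm{u_n}$ is bounded, so $c$ is a limit level, a contradiction.

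Let $h$ be the resulting deformation and let $(K + 1)\, t \le \eta$. Every $u \in \Phi_{\lambda - t}^{c + Kt}$ satisfies $\Phi_\lambda(u) \le c + Kt - t J(u)/p$. So $u \in \Phi_\lambda^{c - t}$ if $u \notin S$, and $u \in \Phi_\lambda^{c + \eta} \cap S$ otherwise.
\end{proof}

\subsection{Local splitting at zero}

Let $H^\ast$ be Alexander-Spanier cohomology with coefficients in $\Z_2$. If $Y$ is a symmetric subset of a normed space and $0 \notin Y$, let $\omega \in H^1(Y/\Z_2)$ be the characteristic class of the double covering $Y \to Y/\Z_2$. The cohomological index of Fadell and Rabinowitz \cite{FR} is
\[
i(Y) = \sup \set{m \ge 1 : \omega^{m-1} \ne 0}, \qquad i(\emptyset) = 0.
\]
It does not decrease under odd continuous maps, and it is finite on compact sets. Consider the closed symmetric cones
\[
W_- = \set{u \in X_L : Q_{\lambda' - d}(u) \le 0}, \qquad W_+ = \set{u \in X_L : Q_{\lambda'' + d}(u) \ge 0}.
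\]

\begin{lemma} \label{cones}
For each $L$ we have $i(W_- \setminus \set{0}) = i(X_L \setminus W_+) < \infty$. Moreover, there is $c_0 > 0$ independent of $L$ such that
\begin{equation} \label{cone}
\pm\, Q_\lambda(u) \ge c_0 \norm{u}^p \qquad \forall u \in W_\pm,\ \lambda \in \Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi = Q_0/J$ on $X_L \setminus \set{0}$. Then
\[
W_- \setminus \set{0} = \set{\Psi \le \lambda' - d} \subset \set{\Psi < \lambda'' + d} = X_L \setminus W_+.
\]
Since $\Psi'(u) = p\, A_{\Psi(u)} u/J(u)$, \eqref{gap} gives $\norm{u} \norm[\ast]{\Psi'(u)} \ge c$ on $Z = \Psi^{-1}([\lambda' - d,\lambda'' + d])$. The standard pseudo-gradient construction provides an odd locally Lipschitz vector field $Y$ on $X_L \setminus \set{0}$ with $\norm{Y(u)} \le C \norm{u}$, such that $\langle \Psi',Y\rangle \le 0$ everywhere and $\langle \Psi',Y\rangle \le -1$ on $Z$. Its flow is global and odd, and in finite time it maps $X_L \setminus W_+$ into $W_- \setminus \set{0}$. So the two indices agree. They are finite because $u \mapsto u/\norm[p]{u}$ maps $W_- \setminus \set{0}$ into a compact subset of the unit sphere of $L^p(\T_L)$.

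On $W_-$ we have $Q_\lambda \le - d J$ and $I \le C J$. On $W_+$ we have $Q_\lambda \ge d J$ and $Q_\lambda \ge I - C J$. This gives \eqref{cone}.
\end{proof}

By \eqref{sob}, \eqref{eta} and \eqref{cone}, there is $\varrho > 0$ independent of $L$ such that
\begin{equation} \label{split}
\pm\, \Phi_\lambda(u) \ge \frac{c_0}{2p} \norm{u}^p \qquad \text{for } u \in W_\pm,\ \norm{u} \le 2 \varrho,\ \lambda \in \Lambda.
\end{equation}
Thus $\Phi_\lambda$ has a cohomological local splitting in the sense of \cite{DLP,PS}, whose dimension depends on $L$ but whose size does not. Set $\delta = c_0\, \varrho^p/(4p)$, where we may assume that $\delta \le 1$, and
\[
D_- = W_- \cap \set{\norm{u} \le \varrho}, \qquad S_- = W_- \cap \set{\norm{u} = \varrho}, \qquad \mathcal T = \big(\Phi_{\lambda''}^{2 \delta},\Phi_{\lambda''}^{- \delta}\big).
\]
Then $(D_-,S_-) \subset (\Phi_\lambda^0,\Phi_\lambda^{- 2 \delta}) \subset \mathcal T$ for all $\lambda \in \Lambda$.

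\begin{definition}
Let $\mathcal P \subset \mathcal P'$ be pairs of subsets of $X_L$, given for each $L$. We say that $\mathcal P$ is {\em essential} in $\mathcal P'$ if the restriction $H^\ast(\mathcal P') \to H^\ast(\mathcal P)$ is nonzero for infinitely many $L$.
\end{definition}

If $\mathcal P \subset \mathcal P' \subset \mathcal P''$ and $\mathcal P$ is essential in $\mathcal P''$, then $\mathcal P$ is essential in $\mathcal P'$ and $\mathcal P'$ is essential in $\mathcal P''$. The following linking property of cones is due to Degiovanni and Lancelotti \cite{DL}. We include the short proof.

\begin{proposition}[The class at zero] \label{class}
The pair $(D_-,S_-)$ is essential in $\mathcal T$.
\end{proposition}

\begin{proof}
Fix $L$, and let $Y = X_L \setminus W_+$ and $k = i(Y) = i(S_-)$. We first show that
\begin{equation} \label{link}
H^k(X_L,Y) \to H^k(D_-,S_-) \quad \text{is nonzero}.
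\end{equation}
This is clear if $k = 0$, since then $Y = S_- = \emptyset$. Let $k \ge 1$. As $\omega^k = 0$ on $Y/\Z_2$, the Gysin sequence shows that $\omega^{k-1}$ is the transfer of a class $\xi \in H^{k-1}(Y)$. By naturality, the transfer of $\xi|_{S_-}$ is the nonzero class $\omega^{k-1}$ of $S_-/\Z_2$. Constants have zero transfer, so $\xi|_{S_-}$ is nonzero in reduced cohomology. Since $X_L$ and $D_-$ are contractible, \eqref{link} follows.

Let $U = \set{\norm{u} < 2 \varrho}$, $D_+ = W_+ \cap \overline{U}$ and $S_+ = W_+ \cap \partial U$. The map \eqref{link} factors through $H^k(U,U \setminus W_+)$, which is isomorphic to $H^k(X_L \setminus S_+,X_L \setminus D_+)$ by excision. So $(D_-,S_-)$ is essential in $(X_L \setminus S_+,X_L \setminus D_+)$. This pair contains $\mathcal T$ by \eqref{split}.
\end{proof}

\subsection{Two minimax levels}

The first level measures how far down the class at zero can be continued. For $\lambda \in \Lambda$, set
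\[
c_-(\lambda) = \inf \set{a \le - \delta : (\Phi_\lambda^0,\Phi_\lambda^a) \text{ is essential in } \mathcal T}.
\]
By Proposition \ref{class}, $- \infty \le c_-(\lambda) \le - 2 \delta$. Every $a \in (c_-(\lambda),- \delta]$ belongs to the set above, and $c_-$ is nonincreasing.

\begin{proposition}[Negative levels] \label{negative}
If $c_-$ is finite near an interior point $\lambda$ of $\Lambda$ and differentiable there, then $c_-(\lambda)$ is a limit level for $\lambda$.
\end{proposition}

\begin{proof}
Let $c = c_-(\lambda)$ and $K = |c_-'(\lambda)| + 1$. For small $t > 0$ we have $c_-(\lambda - t) < c + Kt \le - \delta$, so $(\Phi_{\lambda - t}^0,\Phi_{\lambda - t}^{c + Kt})$ is essential in $\mathcal T$. Suppose that $c$ is not a limit level. By Lemma \ref{deform}, for all large $L$ the inclusion of this pair in $\mathcal T$ is homotopic, as a map of pairs, to a map that factors through $(\Phi_\lambda^0,\Phi_\lambda^{c - t})$. So the latter pair is essential in $\mathcal T$, contrary to the definition of $c$.
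\end{proof}

The second level is the one at which the class dies.

\begin{proposition}[Positive levels] \label{positive}
Let $\mu \in [\lambda',\lambda'')$ and $M > 0$. Suppose that a pair $\mathcal P \subset (\Phi_\mu^0,\Phi_\mu^{- \delta})$ is essential in $\mathcal T$ but not in $(\Phi_\mu^M,\Phi_\mu^{- \delta})$. Then almost every $\lambda \in (\mu,\lambda'')$ has a limit level in $[2 \delta,M]$.
\end{proposition}

\begin{proof}
For $\lambda \in [\mu,\lambda'']$, set
\[
c_+(\lambda) = \sup \set{b \ge 0 : \mathcal P \text{ is essential in } (\Phi_\lambda^b,\Phi_\lambda^{- \delta})}.
\]
Then $2 \delta \le c_+ \le M$, every $b \in [0,c_+(\lambda))$ belongs to the set above, and $c_+$ is nonincreasing. Let $\lambda$ be a point of differentiability, $c = c_+(\lambda)$ and $K = |c_+'(\lambda)| + 1$. For small $t > 0$, the inclusion of $\mathcal P$ in $(\Phi_{\lambda - t}^{c + Kt},\Phi_{\lambda - t}^{- \delta})$ is zero in cohomology for all large $L$. If $c$ is not a limit level, compose it with the map $h_1$ of Lemma \ref{deform}. The result is a map $\mathcal P \to (\Phi_\lambda^{c - t},\Phi_\lambda^{- \delta})$ that is zero in cohomology. It is homotopic to the inclusion, since $h$ keeps $\mathcal P$ inside $(\Phi_\lambda^0,\Phi_\lambda^{- \delta})$. This contradicts $0 \le c - t < c_+(\lambda)$.
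\end{proof}

\subsection{Deformations of bounded cost}

We begin with a way of inserting a bump into a function $w$ so that $w$ cannot cancel it. Fix $e \in C^\infty_0(B_{1/2})$ with $I(e) = 1$. For $0 < \ell \le 1$ let $e_\ell(x) = \ell^{1 - N/p}\, e(x/\ell)$, so that $I(e_\ell) = 1$. For $w \in X_L$, let $\overline{w}$ be the minimizer of $I$ on $w + W^{1,p}_0(B_\ell)$, which is $p$-harmonic in $B_\ell$. Set
\[
z_\ell(w,s) = \begin{cases}
\overline{w} - s\, (w - \overline{w}), & -1 \le s \le 0,\\
\overline{w} + s\, e_\ell, & s \ge 0.
\end{cases}
\]
This path starts from $w$ at $s = -1$ and agrees with $w$ outside $B_\ell$.

\begin{lemma} \label{bump}
The map $z_\ell$ is continuous. Let $p \le q < p^\ast$ and $m = 1 + N/q - N/p > 0$. Then $z = z_\ell(w,s)$ satisfies, with constants independent of $\ell$, $w$ and $s$,
\begin{align}
I(z) & \le (1 + \eta)\, I(w) + C_\eta\, s_+^p \qquad \forall \eta > 0, \label{za}\\
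\norm[L^q(B_\ell)]{z - w} & \le C\, \ell^m \big(I(w)^{1/p} + s_+\big), \label{zb}\\
\norm[L^q(B_\ell)]{z} & \ge c\, \ell^m\, s_+. \label{zc}
\end{align}
\end{lemma}

\begin{proof}
If $w_n \to w$, then $I(\overline{w}_n) \le I(\overline{w} + w_n - w) \to I(\overline{w})$. So every weak limit point of $\overline{w}_n$ is the unique minimizer $\overline{w}$, and $\overline{w}_n \to \overline{w}$ by uniform convexity. Inequality \eqref{za} follows from $I(\overline{w}) \le I(w)$ and convexity, and \eqref{zb} from the Sobolev inequality in $W^{1,p}_0(B_\ell)$.

By scaling, \eqref{zc} says that $- e$ is at a positive distance in $L^q(B_1)$ from the set of $p$-harmonic functions. Suppose that $p$-harmonic functions $h_n$ converge to $- e$ in $L^q(B_1)$. The local boundedness estimate in $B_1 \setminus \overline{B}_{1/2}$ shows that $h_n \to 0$ uniformly on $\partial B_{3/4}$, and then in $B_{3/4}$ by the maximum principle. So $e = 0$, a contradiction.
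\end{proof}

\begin{proposition}[Bounded cost] \label{cost}
Assume the hypotheses of either case of Theorem \ref{main}, and let $\lambda < \mu$ be in $\Lambda$. There is $M > 0$ such that for all large $L$ there is a deformation $h$ of $\Phi_\lambda^0$ with
\[
\Phi_\mu(h_s(u)) \le \Phi_\lambda(u) + M, \qquad \Phi_\mu(h_1(u)) \le \Phi_\lambda(u) - 1 \qquad \forall u \in \Phi_\lambda^0,\ s \in [0,1].
\]
\end{proposition}

\begin{proof}[Proof in case {\rm (1)}]
We may take $x_0 = 0$. Write $\Phi_\mu(u) = I(u)/p - \int_{\T_L} G(x,u)\, dx$, where $G = F - (V - \mu)\, |t|^p/p$. Conditions \eqref{weakAR} and \eqref{focus} hold for $G$ as well. Differentiating $s^{- \theta}\, G(x,st)$ in $s$ therefore gives
\begin{equation} \label{homog}
G(x,st) \ge s^\theta\, G(x,t) - C\, (s - 1)\, |t|^p, \qquad 1 \le s \le 2.
\end{equation}
We move $u \in \Phi_\lambda^0$ in three steps. Inserting a bump may destroy the negative energy that $u$ carries near the origin. The first two steps make this loss affordable.

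\smallskip
\noindent
{\em Step 1: amplification.} Since $\Phi_\mu(u) = \Phi_\lambda(u) - (\mu - \lambda)\, J(u)/p \le 0$, \eqref{homog} gives
\[
\Phi_\mu(su) \le \Phi_\lambda(u) - \frac{s^\theta - s^p}{p}\, I(u) - \left(\frac{\mu - \lambda}{p} - C\, (s - 1)\right) J(u).
\]
So we can fix $s_0 \in (1,2]$ and $\beta > 0$ such that $\Phi_\mu(su) \le \Phi_\lambda(u)$ for $1 \le s \le s_0$ and
\[
\Phi_\mu(s_0 u) \le \Phi_\lambda(u) - 5 \beta \norm{u}^p.
\]
Fix $\rho_0 \le 1/2$ such that $G \ge \kappa\, |t|^q/2 - C$ in $B_{2 \rho_0}$, and $\phi \in C^\infty_0(B_{2 \rho_0})$ with $0 \le \phi \le 1$ and $\phi = 1$ in $B_{\rho_0}$. By \eqref{homog} again, for $0 \le s \le 1$,
\[
\Phi_\mu\big((1 + s \phi)\, s_0 u\big) \le \Phi_\mu(s_0 u) + C s \norm{u}^p - \frac{\kappa s}{2} \int_{B_{\rho_0}} |s_0 u|^q\, dx + C.
\]
We let $s$ increase from $0$ to a small fixed value and arrive at a function $v$ with $\norm{v} \le C \norm{u}$ and
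\begin{equation} \label{step1}
\Phi_\mu(v) \le \Phi_\lambda(u) - 4 \beta \norm{u}^p - \alpha \int_{B_{\rho_0}} |v|^q\, dx + C,
\end{equation}
for some $\alpha \in (0,\kappa)$. Throughout this step $\Phi_\mu \le \Phi_\lambda(u) + C$.

\smallskip
\noindent
{\em Step 2: dilation.} Let $0 < \eps < 1$ and $0 < \rho \le \rho_0$, to be fixed below. For $0 < \tau \le 1$ and $x \in B_\rho$, set
\[
\psi_\tau(x) = \max \set{\tau,(|x|/\rho)^\eps}, \qquad T_\tau(x) = \psi_\tau(x)\, x, \qquad w_\tau = \psi_\tau^\sigma\; v \circ T_\tau,
\]
where $\sigma = \max \set{N/p - 1,0}$, and let $w_\tau = v$ outside $B_\rho$. The map $T_\tau$ is a bi-Lipschitz homeomorphism of $B_\rho$ that fixes its boundary, and almost everywhere
\[
|\nabla \psi_\tau| \le \eps\, \psi_\tau/|x|, \qquad |DT_\tau| \le (1 + \eps)\, \psi_\tau, \qquad \psi_\tau^N \le \det DT_\tau \le (1 + \eps)\, \psi_\tau^N,
\]
where $|DT_\tau|$ is the operator norm. We have $w_1 = v$. The map $(\tau,v) \mapsto w_\tau$ is continuous, since it is linear in $v$, bounded locally uniformly in $\tau$, and continuous in $\tau$ for smooth $v$. With $y = T_\tau(x)$,
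\[
|\nabla w_\tau(x)| \le \psi_\tau(x)^{\sigma + 1} \left((1 + \eps)\, |\nabla v(y)| + \sigma \eps\, \frac{|v(y)|}{|y|}\right).
\]
Note that $(\sigma + 1)\, p \ge N$, that Hardy's inequality holds in $B_1$ when $\sigma > 0$, and that $\nu := N - \sigma q > 0$ because $q < p^\ast$. Changing variables, we obtain
\begin{equation} \label{dilation}
I(w_\tau) \le I(v) + C_0\, \eps \norm{u}^p, \qquad \int_{B_\rho} |v|^q\, dx \le (1 + \eps) \int_{B_\rho} \psi_\tau^\nu\, |w_\tau|^q\, dx,
\end{equation}
with $C_0$ independent of $\eps$, $\rho$ and $\tau$. Fix $\eps$ so small that
\[
C_0\, \eps \le p \beta, \qquad (1 + \eps)(\kappa + \eps - \alpha) \le \kappa - \eps =: \kappa'.
\]
Then use \eqref{focus} to fix $\rho$ such that $\big|G - \kappa\, |t|^q\big| \le \eps\, |t|^q + C$ in $B_\rho$. By \eqref{step1} and \eqref{dilation}, every $z \in X_L$ that agrees with $v$ outside $B_\rho$ satisfies
\begin{equation} \label{step2}
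\Phi_\mu(z) \le \Phi_\lambda(u) - 3 \beta \norm{u}^p + C_1 + \frac{I(z) - I(w_\tau)}{p} + \kappa' \int_{B_\rho} \big(\psi_\tau^\nu\, |w_\tau|^q - |z|^q\big)\, dx.
\end{equation}
The constant $C_1$, and all constants in Step 3, are independent of $\tau$ and $\ell$. In particular,
\begin{equation} \label{wtau}
\Phi_\mu(w_\tau) \le \Phi_\lambda(u) - 3 \beta \norm{u}^p + C_1, \qquad 0 < \tau \le 1.
\end{equation}
In this step we let $\tau$ decrease from $1$ to a value that is fixed in Step 3.

\smallskip
\noindent
{\em Step 3: insertion of a bump.} Let $0 < \ell \le \rho\, \tau^{1/\eps}$, so that $\psi_\tau = \tau$ in $B_\ell$, and let $z = z_\ell(w_\tau,s)$. Since $I(w_\tau) \le C \norm{u}^p$, \eqref{za} gives $I(z) - I(w_\tau) \le p \beta \norm{u}^p + C s_+^p$, while \eqref{zb} and \eqref{zc} give
\[
\int_{B_\ell} |w_\tau|^q\, dx \le C \int_{B_\ell} |z|^q\, dx + C\, \ell^{mq} \norm{u}^q.
\]
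The last integrand in \eqref{step2} is nonpositive outside $B_\ell$. So if $\tau$ is small enough that $C \tau^\nu \le 1/2$, then \eqref{step2} and \eqref{zc} yield
\[
\Phi_\mu(z) \le \Phi_\lambda(u) - 2 \beta \norm{u}^p + C_1 + g(s) + C_2\, \tau^\nu \ell^{mq} \norm{u}^q, \qquad g(s) := C_3\, s_+^p - c\, \ell^{mq}\, s_+^q.
\]
Define $E$ by $\ell^{mq} = E^{1 - q/p}$, so that $E \to \infty$ as $\ell \to 0$. Then $g(s)/E$ is a fixed function of $s/E^{1/p}$. Hence $g \le C_4\, E$, and $g(s_1) \le - E$ for some $s_1 > 0$. We now choose, in this order,
\[
K = \frac{C_4 + 1}{\beta}, \qquad \tau \text{ with } C_2\, \tau^\nu\, (2K)^{q/p - 1} \le \beta, \qquad \ell \text{ with } E \ge C_1 + 1,
\]
subject to the smallness conditions above. Then
\begin{equation} \label{step3}
\Phi_\mu(z) \le \Phi_\lambda(u) - \beta \norm{u}^p + C_1 + g(s)
\end{equation}
for all $s \ge -1$ if $\norm{u}^p \le 2KE$. By \eqref{wtau}, this also holds for $s = -1$ and all $u \in \Phi_\lambda^0$.

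Let $\chi : [0,\infty) \to [-1,s_1]$ be continuous, with $\chi = s_1$ on $[0,KE]$ and $\chi = -1$ on $[2KE,\infty)$. We let $s$ increase from $-1$ to $\chi(\norm{u}^p)$. By \eqref{step3}, $\Phi_\mu \le \Phi_\lambda(u) + C_1 + C_4\, E$ during this step. At its end,
\[
- \beta \norm{u}^p + g(s) \le - E.
\]
Indeed, either $s = s_1$, or $\beta \norm{u}^p \ge (C_4 + 1)\, E$. So the final value of $\Phi_\mu$ is at most $\Phi_\lambda(u) + C_1 - E \le \Phi_\lambda(u) - 1$.
\end{proof}

\begin{proof}[Proof in case {\rm (2)}]
By \eqref{defocus}, there is $T > 0$ such that $t f(x,t) \le (V - \lambda)\, |t|^p$ for $|t| \ge T$. So $\Phi_\lambda \le \Phi_\lambda(u)$ on the segment from $u$ to its truncation $v = \max \set{- T,\min \set{u,T}}$, which depends continuously on $u$. This segment is the first part of the deformation. Next we replace $v$ in a large cube by a fixed function of almost least energy.

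Let $K_R = (- R,R)^N$, where $R \ge 2$ and $L > 2R + 2$. For $\xi \in \R$, set
\[
m_R(\xi) = \inf \set{\Phi_\xi(w) : w \in W^{1,p}_0(K_R)}.
\]
This function is independent of $L$, concave in $\xi$, and finite by \eqref{defocus}. Since $F \le C\, |t|^p$, it vanishes at some $\xi_0 < \lambda$ independent of $R$. Hence
\[
m_R(\lambda) \ge \vartheta\, m_R(\mu), \qquad \vartheta := \frac{\lambda - \xi_0}{\mu - \xi_0} \in (0,1).
\]
As $\mu > \lambda_0$, some function in $C^\infty_0(\R^N)$ has $Q_\mu < 0$, and a small multiple of it has $\Phi_\mu < 0$. Adding integer translates with disjoint supports shows that $m_R(\mu) \le - c\, R^N$ for large $R$.

Let $\varphi_1 = \min \set{1,\dist(\cdot,K_{R-1})}$ and $\varphi_2 = (1 - \dist(\cdot,K_R))_+$, and put $v_j = (1 - \varphi_j^p)\, v$. Then $v_1 \in W^{1,p}_0(K_R)$, $v_2 = 0$ in $K_R$, and $v_1 + v_2 = v$ outside the shell $K_{R+1} \setminus K_{R-1}$. By convexity,
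\[
|\nabla v_j|^p \le (1 - \varphi_j^p)\, |\nabla v|^p + p^p\, |v|^p\, |\nabla \varphi_j|^p \le |\nabla v|^p + (pT)^p.
\]
Since $|v| \le T$, it follows that $\Phi_\lambda(v_1) + \Phi_\lambda(v_2) \le \Phi_\lambda(v) + C R^{N-1}$. Choose $w \in C^\infty_0(K_R)$ with $\Phi_\mu(w) \le m_R(\mu) + 1$. Then
\begin{align*}
\Phi_\mu(v_2 + w) & \le \Phi_\lambda(v_2) + m_R(\mu) + 1 \le \Phi_\lambda(v) + C R^{N-1} - m_R(\lambda) + m_R(\mu) + 1\\
& \le \Phi_\lambda(u) + C R^{N-1} + 1 - (1 - \vartheta)\, c\, R^N.
\end{align*}
Fix $R$ so large that the right-hand side is at most $\Phi_\lambda(u) - 1$. We complete the deformation by the segments from $v$ to $v_2$ and from $v_2$ to $v_2 + w$. Along them the function changes only in $K_{R+1}$ and stays uniformly bounded, and $I \le I(v) + C R^{N-1} + I(w)$. So $\Phi_\mu \le \Phi_\lambda(u) + M$ with $M$ independent of $u$ and $L$.
\end{proof}

\subsection{Proofs of the theorems completed}

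\begin{proof}[Proof of Theorem \ref{main}]
Since $c_-$ is nonincreasing, there is $\lambda^\ast \in \Lambda$ such that $c_-$ is finite on $[\lambda',\lambda^\ast)$ and equals $- \infty$ on $(\lambda^\ast,\lambda'']$. By Proposition \ref{negative}, almost every point of $(\lambda',\lambda^\ast)$ has a negative limit level.

Let $\lambda^\ast < \lambda < \mu < \lambda''$, and take $M$ and $h$ from Proposition \ref{cost}. Since $c_-(\lambda) = - \infty$, the pair
\[
\mathcal P = \big(\Phi_\lambda^0,\Phi_\lambda^{- M - \delta}\big)
\]
is essential in $\mathcal T$. On the other hand, $h$ is a homotopy of maps $\mathcal P \to (\Phi_\mu^M,\Phi_\mu^{- \delta})$, and $h_1$ takes all its values in $\Phi_\mu^{- \delta}$ because $\delta \le 1$. So $\mathcal P$ is not essential in $(\Phi_\mu^M,\Phi_\mu^{- \delta})$. By Proposition \ref{positive}, almost every point of $(\mu,\lambda'')$ has a positive limit level. Letting $\mu \searrow \lambda^\ast$, we find that almost every point of $\Lambda$ has a nonzero limit level, and Proposition \ref{limit} applies.
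\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Fix $\lambda \in (\lambda',\lambda'')$. We claim that there are $M > 0$ and $\mu_n \to \lambda$ such that each $\mu_n$ has a limit level $c_n$ with $2 \delta \le |c_n| \le M$.

\smallskip
\noindent
$\bullet$ In case (1), let $u \in W_-$ and $z = z_\ell(u,s)$. We use Lemma \ref{bump} with $q = p$, so that $m = 1$. By \eqref{cone}, \eqref{za} and \eqref{zb}, for small fixed $\eta$ and $\ell$,
\[
Q_{\lambda'}(z) \le Q_{\lambda'}(u) + (\eta + C \ell) \norm{u}^p + C_\eta\, s_+^p \le - \frac{c_0}{2} \norm{u}^p + C s_+^p.
\]
Since $F \ge 0$ and $F \ge c\, |t|^\theta - C$, \eqref{zc} and the H\"older inequality give
\[
\Phi_{\lambda'}(z) \le - \frac{c_0}{2p} \norm{u}^p + g(s), \qquad g(s) := C + C s_+^p - c\, s_+^\theta.
\]
Let $M = \max g$. Choose $s_1$ with $g(s_1) \le - \delta$, and $R \ge 1$ with $c_0\, (R \varrho)^p/(2p) \ge M + \delta$. The homotopy $z_\ell(\cdot,s)$, $-1 \le s \le s_1$, shows that $\mathcal P = (R D_-,R S_-)$ is not essential in $(\Phi_{\lambda'}^M,\Phi_{\lambda'}^{- \delta})$. On the other hand, $\Phi_{\lambda'} \le - c_0 \norm{u}^p/p$ on all of $W_-$. So $\mathcal P \subset (\Phi_{\lambda'}^0,\Phi_{\lambda'}^{- \delta})$, and the map $u \mapsto Ru$ is homotopic to the inclusion of $(D_-,S_-)$ in $\mathcal T$. Hence $\mathcal P$ is essential in $\mathcal T$, and the claim follows from Proposition \ref{positive}.

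\smallskip
\noindent
$\bullet$ In case (2), we have $t f/p - F \le 0$, so there are no positive limit levels. In the proof of Theorem \ref{main} we must therefore have $\lambda^\ast = \lambda''$. So $c_-$ is bounded near $\lambda$, and the claim follows from Proposition \ref{negative}.

\smallskip
Now choose $L_n \ge n$ and $u_n \in X_{L_n}$ such that
\[
|\Phi_{\mu_n}(u_n) - c_n| + \big(1 + \norm{u_n}\big) \norm[\ast]{\Phi_{\mu_n}'(u_n)} \le 1/n.
\]
In both cases $t f/p - F$ has constant sign, and its absolute value is at least $(1/p - 1/\theta)\, |t f|$. Thus
\[
\int_{\T_{L_n}} |u_n\, f(x,u_n)|\, dx \le C \left|\Phi_{\mu_n}(u_n) - \frac{1}{p}\, \langle \Phi_{\mu_n}'(u_n),u_n\rangle\right| \le C.
\]
Given $\eta > 0$, \eqref{growth} shows that at each point either $|f| \le \eta\, |t|^{p-1}$ or $|f| \le C_\eta\, |t|^{r-1}$. In the latter case $|f|^{r'} \le C_\eta\, |t f|$, with a different $C_\eta$. By \eqref{gap} and \eqref{sob},
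\[
c \norm{u_n}^{p-1} \le \norm[\ast]{A_{\mu_n} u_n} \le 1/n + \eta \norm{u_n}^{p-1} + C_\eta.
\]
So $\norm{u_n}$ is bounded. It follows that any limit point of $(c_n)$ is a nonzero limit level for $\lambda$, and Proposition \ref{limit} applies.
\end{proof}

\subsection{Remarks and examples}

\begin{remark} \label{trunc}
In case (2) of Theorem \ref{main}, the first condition in \eqref{growth} may be replaced by the boundedness of $f$ for bounded $t$. Indeed, let $\lambda$ range in a bounded set. Choose $T$ such that $t f \le - (\norm[\infty]{V} + |\lambda| + 1)\, |t|^p$ for $|t| \ge T$ and all these $\lambda$, and replace $f$ by $f(x,\pm T)\, |t/T|^{r-1}$ for $\pm t \ge T$. The new function satisfies \eqref{growth} and \eqref{defocus}. Testing with $(\pm u - T)_+$ shows that the solutions of the new problem satisfy $|u| \le T$, so they solve \eqref{P}.
\end{remark}

\begin{example}[Gaps for every $p$] \label{gaps}
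Let $B = B_{1/4}$, and let $V_n$ be $0$ on $B + \Z^N$ and $n$ elsewhere. The first Dirichlet eigenvalue $\lambda_1(B)$ of $- \Delta_p$ is isolated \cite{An}. So there is a compact interval $\Lambda \subset (\lambda_1(B),\infty)$ of positive length that contains no Dirichlet eigenvalue of $B$. Clearly $\lambda_0 \le \lambda_1(B)$ for each $V_n$. We claim that $\Lambda$ does not meet the spectrum for large $n$.

Otherwise, along a subsequence, there are $\mu_n \in \Lambda$ and $u_n$ of norm one in $W^{1,p}(\R^N)$ such that
\[
- \Delta_p\, u_n + (V_n - \mu_n)\, |u_n|^{p-2}\, u_n = g_n - \divg G_n, \qquad \int_{\R^N} \big(|g_n|^{p'} + |G_n|^{p'}\big)\, dx \le \frac{1}{n}.
\]
Testing with $u_n$ shows that $\int V_n\, |u_n|^p\, dx \le C$ and $\int |u_n|^p\, dx \ge c$. Hence in some unit cube $K$ centered at a lattice point,
\[
\int_K \Big(|\nabla u_n|^p + V_n\, |u_n|^p + n\, |g_n|^{p'} + n\, |G_n|^{p'}\Big)\, dx < C \int_K |u_n|^p\, dx.
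\]
Translate $K$ to the origin and use homogeneity to make the last integral equal to $1$. A subsequence converges weakly in $W^{1,p}(K)$ to a function $u \ne 0$ that vanishes outside $B$. The gradients converge in $L^p_{\rm loc}(B)$, as in the proof of Proposition \ref{limit}. So $u$ is a Dirichlet eigenfunction of $B$ with eigenvalue in $\Lambda$, a contradiction.
\end{example}

\begin{example}[An exceptional frequency] \label{sharp}
Let $N = 1$, $p = 2$ and $V = 0$, so that $\Sigma = [0,\infty)$, and let
\[
F(t) = \frac{t^2}{2} \left(1 - (1 - t^2)^3\right).
\]
The hypotheses of case (1) of Theorem \ref{main} hold with $\theta = 3$ and $q = r = 8$. For $\lambda = -1$, a solution $u \in H^1(\R)$ satisfies $(u')^2 = u^2\, (1 - u^2)^3$. If $u \ne 0$, then $u' = 0$ and $|u| = 1$ at a maximum point of $|u|$. The constants $\pm 1$ solve the equation, so $|u| \equiv 1$ by uniqueness, which is impossible. Thus there is no nontrivial solution for $\lambda = -1 \notin \Sigma$.
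\end{example}

\end{document}
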